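# The number of interval exchange words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix an irreducible permutation of $d$ letters. We prove that the number of words of length $n$ coding an orbit of some interval exchange with this permutation is asymptotic to $Cn^{d+1}$. The constant is the size of an extended Rauzy class divided by an explicit multiple of a Masur–Veech volume. For three intervals $C=3/(4\pi^2)$. This determines the asymptotics left open by Ambrož, Frid, Masáková and Pelantová.

## 1. Introduction

Let $d\ge2$ and let $\sigma\in S_d$ be irreducible, meaning that $\sigma\{1,\dots,k\}\ne\{1,\dots,k\}$ for $0<k<d$. For $\lambda\in\mathbb R_{>0}^d$ put

$$|\lambda|=\sum_a\lambda_a,\qquad \beta_j=\sum_{a\le j}\lambda_a,\qquad \alpha_i=\sum_{\sigma(a)\le i}\lambda_a .$$

The interval exchange $T_\lambda$ translates $I_a=[\beta_{a-1},\beta_a)$ onto $J_a=[\alpha_{\sigma(a)-1},\alpha_{\sigma(a)})$. Let $L_n(\lambda)$ be the set of words $w_0\cdots w_{n-1}$ for which some $x$ satisfies $T_\lambda^kx\in I_{w_k}$ for all $k<n$. The problem is to find the growth of

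$$p_\sigma(n)=\#\bigcup_\lambda L_n(\lambda).$$

### Previous results

For $d=2$ these are the finite Sturmian words. Lipatov [Li] and Mignosi [Mi] proved that their number is

$$1+\sum_{k\le n}(n+1-k)\varphi(k)\sim n^3/\pi^2,$$

where $\varphi$ is Euler's function. A geometric proof is in [BP].

Ambrož, Frid, Masáková and Pelantová [AFMP] took up the problem for $\sigma=(3,2,1)$ and proved

$$\frac1{3\pi^2}+o(1)\le \frac{p_\sigma(n)}{n^4}\le\frac2{\pi^2}+o(1).$$

To my knowledge, the existence of the limit has remained open, and no asymptotic formula was known for $d\ge4$.

Two related counts are known. Frid and Jamet [FJ] enumerated a different language, the binary codings of rotations; its size is also asymptotic to $3n^4/(4\pi^2)$. Delecroix, Goujard, Zograf and Zorich [DGZZ] related the density of integer interval exchanges with a given number of periodic bands to Masur–Veech volumes.

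### New results

The translation surfaces suspending $\sigma$ (Section 3) lie in one connected component $\mathcal H$ of a stratum. They have genus $g$ and a set $\Sigma$ of $s$ marked points, with $d=2g+s-1$. Marked points may be regular, and they are **unlabelled**.

Let $\mu$ be Lebesgue measure in period coordinates, normalised so that $H^1(X,\Sigma;\mathbb Z+i\mathbb Z)$ has covolume one. Put

$$V=\mu\{X\in\mathcal H:\operatorname{area}X\le1\}.$$

Let $\mathcal R$ be the set of irreducible permutations in $S_d$ whose surfaces lie in $\mathcal H$. This is the extended Rauzy class of $\sigma$.

Give $\Delta=\{\lambda>0:|\lambda|=1\}$ the measure $\mathrm{Leb}=d\lambda_1\cdots d\lambda_{d-1}$, of total mass $1/(d-1)!$. For $B\subset\Delta$ let $p_{\sigma,B}(n)=\#\bigcup_{\lambda\in B}L_n(\lambda)$.

**Theorem 1.** *For every irreducible $\sigma\in S_d$,*

$$p_\sigma(n)\sim C_\sigma\,n^{d+1},\qquad C_\sigma=\frac{\#\mathcal R}{d!\,(d+1)!\,V}.$$

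*More generally, for every nonempty open convex $B\subset\Delta$,*

$$p_{\sigma,B}(n)\sim\frac{\mathrm{Leb}(B)}{\mathrm{Leb}(\Delta)}\,C_\sigma\,n^{d+1}.$$

**Corollary 2.**

1. *The number of three-interval exchange words of length $n$, for $\sigma=(3,2,1)$, is asymptotic to $\dfrac{3n^4}{4\pi^2}$.*
2. *The constant $C_\sigma$ depends only on $\mathcal H$ and is a rational multiple of $\pi^{-2g}$.*
3. *For $\sigma=(d,d-1,\dots,1)$, with $s=1$ for even $d$ and $s=2$ for odd $d$,*

$$C_\sigma=\frac{2^{d-1}-1}{s\,(d-1)!!\,(d-3)!!\;\pi^{2\lfloor d/2\rfloor}}.$$

For $d=2,\dots,6$ the last formula gives

$$\frac1{\pi^2},\quad \frac3{4\pi^2},\quad \frac7{3\pi^4},\quad \frac{15}{32\pi^4},\quad \frac{31}{45\pi^6}.$$

The first value recovers the Lipatov–Mignosi constant. We obtain no error term.

### Method

The starting point is the idea of Fici [Fi], who extended a theorem of Berstel and de Luca [BL]. In the language of *all* Sturmian words, the bispecial words are the interiors of Christoffel words. They can therefore be counted as lattice vectors, and the strictly bispecial ones correspond to the primitive vectors.

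Section 2 carries this idea to $d$ letters. The strictly bispecial words become *connections*, which are again determined by lattice vectors. In place of the coprimality test, we find the density of these vectors by pairing each connection with a dual one (Section 4) and counting the pairs (Section 5).

We also use Cassaigne's bispecial identity [Ca], in the geometric form of [CHT], and Margulis's method of counting by mixing [Mar].

## 2. Words and connections

Write $m(w)\in\mathbb Z_{\ge0}^d$ for the vector of letter counts of a word $w$, and $\|\cdot\|$ for the maximum norm. We use two classical facts.

**(E1)** [Ke] If the entries of $\lambda$ are rationally independent, then $T_\lambda^n\alpha_i\ne\beta_j$ for all $n\ge0$ and $1\le i,j<d$.

**(E2)** [Ke, Mas, V1] Always $\#L_r(\lambda)\le(d-1)r+1$. For $\lambda$ in a set $\Delta_0\subset\Delta$ of full measure, equality holds for every $r$, and unique ergodicity gives

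$$\max_{u\in L_r(\lambda)}\|m(u)/r-\lambda\|\to0\qquad(r\to\infty).$$

For a word $w$ of length $n$, define linear forms in $(\lambda,x)$ by

$$x_0=x,\qquad x_{k+1}=x_k+\alpha_{\sigma(w_k)}-\beta_{w_k}.$$

Let $K_w$ be the open convex cone defined by $\lambda>0$, $0<x<|\lambda|$, and $x_k\in\operatorname{int}I_{w_k}$ for $k<n$. Moving $x$ slightly to the right shows that $w\in L_n(\lambda)$ if and only if $(\lambda,x)\in K_w$ for some $x$.

This is an open condition on $\lambda$. In particular, $p_\sigma$ is unchanged if one allows only minimal exchanges, as in [AFMP].

A **connection** of $\sigma$ of length $n$ is a triple $c=(i,w,j)$, with $1\le i,j<d$ and $w$ of length $n$, for which the convex cone

$$P_c=\{\lambda:(\lambda,\alpha_i)\in K_w,\ x_n(\lambda,\alpha_i)=\beta_j\}$$

is nonempty. Put $m(c)=m(w)$ and $\bar P_c=P_c\cap\Delta$. For $n\ge1$ put $f(c)=m(c)/n$. Let $\kappa_B(n)$ be the number of connections of length $n$ with $\bar P_c\cap B\neq\emptyset$.

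**Proposition 3.** *For nonempty open convex $B\subset\Delta$ and all $n\ge0$,*

$$p_{\sigma,B}(n+2)-2p_{\sigma,B}(n+1)+p_{\sigma,B}(n)=\kappa_B(n).$$

*Proof.* Let $w$ be counted by $p_{\sigma,B}(n)$. Let $K$ be the part of $K_w$ where $\lambda/|\lambda|\in B$. It is open and convex.

The hyperplanes $x_0=\alpha_i$, $1\le i<d$, are pairwise disjoint in $K$. If $l$ of them meet $K$, they cut it into $l+1$ regions, one for each left extension $aw$. Likewise, if $r$ of the hyperplanes $x_n=\beta_j$ meet $K$, there are $r+1$ right extensions. The two-sided extensions correspond to the regions cut out by both families.

By (E1), no hyperplane meeting $K$ belongs to both families. Suppose that a hyperplane of the second family meets $k_j$ hyperplanes of the first inside $K$. It is then cut into $k_j+1$ pieces, so inserting it adds $k_j+1$ regions.

Thus there are $l+1+r+k$ two-sided extensions, where $k=\sum k_j$ is the number of connections $(i,w,j)$ realised in $B$. The contribution of $w$ to the second difference is

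$$(l+1+r+k)-(l+1)-(r+1)+1=k.$$

Sum over $w$. ∎

The next lemma is the analogue of building a Christoffel word from its lattice vector. It uses a discrete interval exchange; compare [FZ].

**Lemma 4.** *A connection $c=(i,w,j)$ is determined by $i$, $j$ and $m=m(c)$.*

*Proof.* Take $\lambda\in P_c$ and consider the orbit $x_0=\alpha_i,\dots,x_n=\beta_j$. The points $x_1,\dots,x_n$ lie in the interiors of the $J_a$, and $x_0$ does not. Since $T_\lambda$ is injective, the $n+1$ points are distinct. Give them ranks $0,\dots,n$ from left to right.

The point $x_0$ has rank $\alpha_i(m)$, and $x_n$ has rank $\beta_j(m)$. The map $T_\lambda$ sends the $m_a$ points in $\operatorname{int}I_a$ increasingly onto those in $\operatorname{int}J_a$. On ranks it therefore acts by

$$\beta_{a-1}(m)+\mathbf 1_{a>j}+t\ \longmapsto\ \alpha_{\sigma(a)-1}(m)+\mathbf 1_{\sigma(a)>i}+t\qquad(0\le t<m_a).\tag{1}$$

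Iterating (1) from the rank of $x_0$ recovers $w$. ∎

Counting lattice points now gives the following bound for every closed $E\subset\overline\Delta$:

$$\limsup_{N\to\infty}N^{-d}\,\#\{c:1\le n(c)\le N,\ f(c)\in E\}\le\frac{(d-1)^2}{d}\,\mathrm{Leb}(E).\tag{2}$$

Here $n(c)$ is the length of $c$. In particular, there are $O(N^d)$ connections of length at most $N$.

Call a set of connections **negligible** if it has $o(N^d)$ elements of length at most $N$. Write $m(c)>0$ if every letter occurs in $c$. By (2), the connections failing this condition form a negligible set.

**Lemma 5.** *Let $\lambda^*\in\Delta_0$, and let $c_k$ be connections with lengths $n_k\to\infty$.*

1. *If $f(c_k)\to\lambda^*$, then $\sup_{\lambda\in\bar P_{c_k}}\|\lambda-\lambda^*\|\to0$.*
2. *If some $\lambda^k\in\bar P_{c_k}$ tend to $\lambda^*$, then $m(c_k)>0$ for large $k$.*

*Proof.* Fix $0<\varepsilon<\min_a\lambda^*_a$. By (E2), choose $r$ with $\|m(u)/r-\lambda^*\|<\varepsilon$ for all $u\in L_r(\lambda^*)$.

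(1) For $u\in L_r(\lambda^*)$ choose $x$ with $(\lambda^*,x)\in K_u$. Apply the map (1) of $c_k$ repeatedly, starting from the rank $\lfloor n_kx\rfloor$. After division by $n_k$, the endpoints of its blocks and its translation amounts converge to those of $T_{\lambda^*}$. So for large $k$ the first $r$ steps are defined and spell $u$.

Hence, for large $k$, the word of $c_k$ contains every word of $L_r(\lambda^*)$. For all $\lambda\in\bar P_{c_k}$ we get $L_r(\lambda)\supset L_r(\lambda^*)$, and (E2) forces equality.

Since $T_\lambda$ preserves Lebesgue measure, $\lambda$ is a convex combination of the vectors $m(u)/r$ with $u\in L_r(\lambda)$. Thus $\|\lambda-\lambda^*\|<\varepsilon$.

(2) By openness and (E2), $L_r(\lambda^k)=L_r(\lambda^*)$ for large $k$. Every word in this set contains all letters. ∎

Call $c$ **$\varepsilon$-sharp** if $\|\lambda-f(c)\|\le\varepsilon$ for all $\lambda\in\bar P_c$.

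**Corollary 6.**

1. *For each $\varepsilon>0$, the connections that are not $\varepsilon$-sharp form a negligible set.*
2. *There is an open set $U_\sigma\subset\Delta$ of full measure with the following property. For each compact $K\subset U_\sigma$, all sufficiently long connections with $\bar P_c\cap K\ne\emptyset$ have $m(c)>0$.*

*Proof.* (1) The limit points of $f(c)$, along non-sharp connections with lengths tending to infinity, form a closed set. It is disjoint from $\Delta_0$ by Lemma 5(1), so it is null. Apply (2) to small closed neighbourhoods of it.

(2) By Lemma 5(2), each point of $\Delta_0$ has an open neighbourhood $O$ such that all sufficiently long connections with $\bar P_c\cap O\ne\emptyset$ have $m(c)>0$. Let $U_\sigma$ be the union of these neighbourhoods. ∎

## 3. Translation surfaces

We recall the suspension construction of Masur and Veech [Mas, V1]. For $\tau\in\mathbb R^d$ with $\sum\tau_a=0$, put

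$$u_j=\sum_{a\le j}\tau_a,\qquad v_i=-\sum_{\sigma(a)\le i}\tau_a,\qquad h_a=u_a+v_{\sigma(a)}.$$

Let $\Theta_\sigma$ be the convex cone where $u_j,v_i>0$ for $1\le i,j<d$. It contains $\tau_a=\sigma(a)-a$, and all $h_a$ are positive on it. Give it the measure $d\tau=d\tau_1\cdots d\tau_{d-1}$.

Given $\lambda>0$, $\tau\in\Theta_\sigma$ and $b\in\mathbb R$, form two broken lines from the vectors $(\lambda_a,\tau_a+b\lambda_a)$. The upper line takes them in order of $a$, and the lower in order of $\sigma(a)$. The two lines bound a polygon. Glue equal sides and mark all vertices.

The result is a translation surface $X\in\mathcal H$. The diagonal joining the common endpoints of the two lines is a saddle connection $\eta$ of slope $b$. (A saddle connection is an unoriented segment between marked points with no marked point in its interior.) We call $(\sigma,\lambda,\tau,b)$ a **presentation** of the pair $(X,\eta)$.

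**(S1)** The sides of the polygon form a basis of $H_1(X,\Sigma;\mathbb Z)$. The first return map of the upward flow to $\eta$ is $T_\lambda$, with return time $h_a$ on $I_a$. The point $\beta_j$ lies at distance $u_j$ below a marked point, and $\alpha_i$ lies at distance $v_i$ above one. In particular, a pair has at most one presentation.

For $b=0$, the flow sweeps out a rectangle of height $h_a$ over $I_a$, and each closed vertical side of this rectangle contains a marked point. For every $b$, the area is

$$A=|\lambda|\,H(\lambda,\tau),\qquad\text{where } H(\lambda,\tau)=\frac{\lambda\cdot h(\tau)}{|\lambda|}.\tag{3}$$

The vertical saddle connections $\gamma$ of $X$ correspond bijectively to the connections $c=(i,w,j)$ with $\lambda\in P_c$. Such a $\gamma$ meets the interior of $\eta$ in $n(c)+1$ points, and

$$|\gamma|=v_i+m(c)\cdot h(\tau)+u_j.\tag{4}$$

**(S2)** Conversely, let $\eta$ be a horizontal saddle connection on $X\in\mathcal H$ whose interior meets every vertical saddle connection. Then $(X,\eta)$ has a presentation, with permutation in $\mathcal R$.

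Indeed, the cylinders and minimal components of the vertical flow are bounded by vertical saddle connections. So $\eta$ crosses every cylinder and enters every minimal component. Each of the $d-1$ upward and $d-1$ downward separatrices therefore reaches the interior of $\eta$. Cutting along $\eta$ and these initial segments gives $d$ rectangles, with one marked point on each vertical side. Joining the two points in each rectangle gives the sides of the polygon.

**(S3)** [Mas, V1, V2] The volume $V$ is finite. Write

$$d\mu=V\,d(A^d)\,d\mu_A,$$

where $\mu_A$ is a probability measure on the surfaces of area $A$. The action of $D_N=\operatorname{diag}(N,N^{-1})$ preserves $\mu_A$ and is mixing as $N\to\infty$. Almost every surface has no nontrivial translation automorphism preserving $\Sigma$.

## 4. Dual connections

The *mirror image* of a surface is its image under $(x,y)\mapsto(y,x)$. The mirror images of the surfaces in $\mathcal H$ form a component with the same volume $V$. Let $\mathcal R'$ be its set of permutations.

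This reflection differs by a rotation from reflection in the horizontal axis, which turns $\sigma$-polygons into $\sigma^{-1}$-polygons. Hence $\#\mathcal R'=\#\mathcal R$.

A **cross** is a triple $(X,\eta,\gamma)$, where $\eta$ is a horizontal and $\gamma$ a vertical saddle connection, such that:

- $(X,\eta)$ has a presentation $(\sigma,\lambda,\tau,0)$;
- the mirror image of $(X,\gamma)$ has a presentation $(\sigma',\lambda',\tau',0)$.

By (S1), $\gamma$ defines a connection $c$ of $\sigma$, and $\eta$ defines a connection $c'$ of $\sigma'\in\mathcal R'$. They have the same length. We say that the cross has **type** $(c,c')$, and that $c$ and $c'$ are **partners**. Primes always refer to the second presentation.

**Lemma 7.**

1. *Every connection $c$ of length at least $1$ has a partner.*
2. *Let $c,c'$ be partners with $m(c')>0$. Then every $(\lambda,\tau)\in P_c\times\Theta_\sigma$ gives a cross of type $(c,c')$. Moreover, $(\tau',\lambda')=(M\lambda,M\tau)$ for a fixed $M\in GL_d(\mathbb Z)$.*

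*Both statements also hold with the roles of the two presentations exchanged.*

*Proof.* (1) Choose $\lambda\in P_c$, and $\tau\in\Theta_\sigma$ with $\tau_1,\dots,\tau_{d-1}$ rationally independent. Let $(X,\eta,\gamma)$ be the resulting triple. By the choice of $\tau$, any horizontal saddle connection $\xi\ne\eta$ is homologous in $H_1(X,\Sigma)$ to a nonzero multiple of $\eta$.

Take the piece of $\gamma$ from $x_0$ to $x_1$ and close it up along $\eta$. This loop avoids $\Sigma$ and has intersection number $\pm1$ with $\eta$, so it meets $\xi$. As $\xi$ avoids the interior of $\eta$, it meets the interior of $\gamma$. So does $\eta$. Now apply (S2) to the mirror image.

(2) Join the parameters of a cross of type $(c,c')$ to $(\lambda,\tau)$ by a segment $(\lambda^t,\tau^t)$, $0\le t\le1$, in $P_c\times\Theta_\sigma$. This gives a continuous family $(X_t,\eta,\gamma)$ in which $\eta$ and $\gamma$ remain horizontal and vertical saddle connections.

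At $t=0$ the sides of the two polygons are two bases of $H_1(X,\Sigma;\mathbb Z)$. Let $M$ be the change of basis. As long as the second polygon persists, its parameters are $(\tau',\lambda')=(M\lambda^t,M\tau^t)$.

The equations $\sum\tau'_a=0$ and $x'_n=\beta'_{j'}$ continue to hold, because they say that $\gamma$ is vertical and $\eta$ is horizontal. So the second polygon and the type $c'$ persist as long as the following linear forms stay positive:

- (i) the numbers $u'_k$ and $v'_k$, for $1\le k<d$;
- (ii) the distances from $x'_k$ to the two endpoints of $I'_{w'_k}$, for $0\le k<n$.

Positivity of (ii) implies $\lambda'>0$, because every letter occurs in $w'$. We show that, while all these forms are positive, they have a positive lower bound independent of $t$.

Each form in (i) is the length of a horizontal segment from a marked point to the interior of $\gamma$. By compactness, there is $\delta>0$, smaller than every $\lambda^t_a$, such that $(\lambda^t,\alpha_i+y)\in K_w$ for all $t\in[0,1]$ and $|y|\le\delta$. So $\gamma$ is the central line of an immersed open rectangle of width $2\delta$ without marked points. The forms in (i) are therefore at least $\delta$.

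For (ii), note that in the mirror image $\eta$ runs through the whole rectangle over $I'_{w'_k}$, at abscissa $x'_k$. Both vertical sides of that rectangle contain a marked point. So, in $X_t$, each form in (ii) is the length of a vertical segment from a marked point to the interior of $\eta$. This length is at least the smallest of the $u_l(\tau^t),v_l(\tau^t)$ with $1\le l<d$, which is bounded below on $[0,1]$.

Consequently there is no first time at which one of the forms vanishes. The second presentation and the type $c'$ persist up to $t=1$. ∎

Call a pair of partners **full** if $m(c)>0$ and $m(c')>0$.

**Corollary 8.** *In a full pair, each connection is the only partner of the other. The crosses of that type are parametrised bijectively by $(\tau,\tau')\in\Theta_\sigma\times\Theta_{\sigma'}$. All connections of $\sigma$ outside a negligible set belong to a full pair.*

*Proof.* Apply Lemma 7(2) in both directions. This gives uniqueness of partners, and shows that $M$ maps $P_c$ bijectively onto $\Theta_{\sigma'}$. The parametrisation follows.

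For each $c$ with $m(c)>0$, choose a partner $c'$. By Lemma 7(2) with the roles exchanged, $c$ is the only partner of $c'$. So $c\mapsto c'$ is injective, and it preserves length. Since $\mathcal R'$ is finite, the connections $c'$ missing a letter form a negligible set. Hence so do their preimages. ∎

## 5. Counting full pairs

Fix $\sigma$ and $\sigma'\in\mathcal R'$, and put $U=U_\sigma$, $U'=U_{\sigma'}$. All sums over $(c,c')$ in this section run over the full pairs with these permutations. We write $n$ for the common length, $f=f(c)$, $f'=f(c')$ and $\bar\lambda=\lambda/|\lambda|$.

**Proposition 9.** *For $W\in C_c((0,\infty))$, $\chi\in C_c(U)$ and $\chi'\in C_c(U')$,*

$$\lim_{N\to\infty}\frac1{N^d}\sum_{(c,c')}W\!\left(\frac nN\right)\chi(f)\chi'(f')=\frac1{d\cdot V}\int_0^\infty W(z)z^{d-1}dz\int_\Delta\chi\int_\Delta\chi'.$$

*Proof.* Take $\phi\in C_c(U\times\Theta_\sigma)$, $\phi'\in C_c(U'\times\Theta_{\sigma'})$, and $\psi\in C_c(\mathbb R)$ with $\int\psi=1$. If $(X,\eta)$ has a presentation $(\sigma,\lambda,\tau,b)$, put

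$$F(X,\eta)=H(\lambda,\tau)\,\phi(\bar\lambda,\tau)\,\psi(b).$$

Otherwise put $F(X,\eta)=0$. Define $F'(X,\gamma)$ in the same way from the mirror image, using $\sigma'$ and $\phi'$. Let $\widehat F(X)$ and $\widehat F'(X)$ be the sums of $F$ and $F'$ over all saddle connections of $X$.

We evaluate in two ways the integral

$$\mathcal I_N=\int_{\mathcal H}A^{-2}W(A)\,\widehat F(X)\,\widehat F'(D_NX)\,d\mu(X).$$

For $A\in\operatorname{supp}W$, equation (3) confines the contributing presentations to compact sets. The number of saddle connections of bounded length is bounded on a compact set of surfaces. So $\widehat F$ and $\widehat F'$ are bounded for these areas.

**Step 1: mixing.** The vectors $\lambda$ and $y=\tau+b\lambda$ are period coordinates for pairs $(X,\eta)$. With $\ell=|\lambda|=A/H$,

$$d\lambda\,dy=\ell^{d}\,d\ell\,d\bar\lambda\,d\tau\,db=A^dH^{-d-1}\,dA\,d\bar\lambda\,d\tau\,db.$$

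Presentations are unique, and almost every surface has no automorphisms. Comparing with (S3) gives

$$\int\widehat F\,d\mu_A=\frac{AQ}{d\cdot V},\qquad\text{where } Q=\int\phi\,H^{-d}\,d\bar\lambda\,d\tau.$$

The same holds for $\widehat F'$, with the corresponding number $Q'$. By mixing and dominated convergence,

$$\mathcal I_N\to\frac{QQ'}{d\cdot V}\int_0^\infty W(A)A^{d-1}\,dA.\tag{5}$$

**Step 2: reduction to crosses.** Expanding both sums writes $\mathcal I_N$ as an integral over triples $(X,\eta,\gamma)$, with respect to Lebesgue measure in period coordinates.

In a contributing triple, $\eta$ has direction $(1,b)$ and $\gamma$ has direction $(\theta,1)$, where $\theta=b'/N^2$ and $b,b'\in\operatorname{supp}\psi$. Write

$$X=GX_0,\qquad G=\begin{pmatrix}1&\theta\\ b&1\end{pmatrix}.$$

In $X_0$, the segment $\eta$ is horizontal and $\gamma$ is vertical. Moreover,

$$G=\begin{pmatrix}1&0\\ b&1\end{pmatrix}\bigl(I+O(N^{-2})\bigr),\qquad D_NGD_N^{-1}=\begin{pmatrix}1&b'\\ 0&1\end{pmatrix}\bigl(I+O(N^{-2})\bigr).$$

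The two shears change only the slope in the respective presentations. A presentation with parameters in a compact set persists under linear maps close to the identity. So for large $N$, the triple $(X_0,\eta,\gamma)$ is a cross.

From now on $\lambda,\tau,\lambda',\tau',A$ refer to this cross. Put $\rho=N\tau'$, so that the second presentation of $D_NX_0$ has parameters $(\lambda'/N,\rho)$.

Choose compact neighbourhoods of the supports of $\phi$, $\phi'$ and $W$ inside their domains. Let $\mathcal K_N$ be the set of crosses for which $(\bar\lambda,\tau)$, $(\bar\lambda',\rho)$ and $A$ lie in these neighbourhoods. For large $N$, every contributing triple comes from $\mathcal K_N$. Uniformly on $\mathcal K_N$, the integrand equals

$$A^{-2}W(A)\,H(\lambda,\tau)H'(\lambda',\rho)\,\phi(\bar\lambda,\tau)\,\phi'(\bar\lambda',\rho)\,\psi(b)\psi(b')+o(1).\tag{6}$$

By (3), in the cross we have

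$$|\eta|=\frac A{H(\lambda,\tau)},\qquad|\gamma|=\frac{NA}{H'(\lambda',\rho)}.\tag{7}$$

Combining this with (4), for $(\tau,\rho)$ in a fixed compact set,

$$A=\frac nN\,H(f,\tau)\,H'(\lambda',\rho)+O(1/N).\tag{8}$$

Thus $n/N$ is bounded above and away from zero on $\mathcal K_N$. By Corollary 6(2), for large $N$ the type of every cross in $\mathcal K_N$ is a full pair. By Lemma 4 and Corollary 8, there are $O(N^d)$ such types.

**Step 3: the Jacobian.** Fix a full pair. Let $\mathbf x,\mathbf y\in H^1(X,\Sigma;\mathbb R)$ be the horizontal and vertical periods of $X_0$. Then $\mathbf x(\gamma)=0$ and $\mathbf y(\eta)=0$.

The coordinates of $\mathbf x$ in the second basis of sides are $\tau'$. Those of $\mathbf y$ in the first basis are $\tau$. Both bases are integral. Hence $d\tau'$ is the quotient of the normalised Lebesgue measure on $H^1$ by the coordinate $\mathbf x(\gamma)$, and $d\tau$ is its quotient by the coordinate $\mathbf y(\eta)$.

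The periods of $X$ are $(\mathbf x+\theta\mathbf y,\ b\mathbf x+\mathbf y)$. Use linear coordinates on $H^1$ whose first two are evaluation on $\eta$ and on $\gamma$. The Jacobian is then block triangular. Its diagonal blocks come from the maps

$$(|\eta|,b)\mapsto(|\eta|,b|\eta|),\qquad(|\gamma|,\theta)\mapsto(\theta|\gamma|,|\gamma|),$$

and from $d-2$ copies of $G$. Using (7), we get

$$\begin{aligned}d\mu&=|\eta|\,|\gamma|\,(1-b\theta)^{d-2}\,d\tau\,d\tau'\,db\,d\theta\\&=\frac{(1+o(1))\,A^2}{N^d\,H(\lambda,\tau)H'(\lambda',\rho)}\,d\tau\,d\rho\,db\,db'.\end{aligned}$$

Each type therefore contributes measure $O(N^{-d})$, and the errors in (6) sum to $o(1)$. Integrating over $b,b'$ and using Corollary 8,

$$\mathcal I_N=\frac1{N^d}\sum_{(c,c')}\ \iint_{\Theta_\sigma\times\Theta_{\sigma'}}W(A)\,\phi(\bar\lambda,\tau)\,\phi'(\bar\lambda',\rho)\,d\tau\,d\rho+o(1).$$

Each integral here is $O(1)$. For each $\varepsilon>0$, both $c$ and $c'$ are $\varepsilon$-sharp for all but $o(N^d)$ of the pairs with $n=O(N)$, by Corollary 6(1). By uniform continuity we may therefore replace $\bar\lambda,\bar\lambda'$ by $f,f'$, and use (8) for $A$. Comparing with (5),

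$$\begin{aligned}\frac1{N^d}\sum_{(c,c')}\iint W\!\left(\frac nN H(f,\tau)H'(f',\rho)\right)&\phi(f,\tau)\,\phi'(f',\rho)\,d\tau\,d\rho\\&\longrightarrow\frac{QQ'}{d\cdot V}\int_0^\infty W(z)z^{d-1}dz.\end{aligned}\tag{9}$$

**Step 4: choice of test functions.** Fix $\tau^*\in\Theta_\sigma$ and $\varepsilon>0$. Take a nonnegative $k\in C_c(\Theta_\sigma)$ of integral one, supported where $|\log(h_a(\tau)/h_a(\tau^*))|<\varepsilon$ for all $a$. Put

$$\phi(\lambda,\tau)=\chi(\lambda)\,r^{d-1}k(r\tau),\qquad r=H(\lambda,\tau^*).$$

Then $\int\phi(\lambda,\tau)\,d\tau=\chi(\lambda)$, and $|\log H|\le\varepsilon$ on the support of $\phi$. Define $\phi'$ in the same way.

As $\varepsilon\to0$, we have $Q\to\int\chi$ and $Q'\to\int\chi'$. The sum in (9) has $O(N^d)$ nonzero terms, and $W$ is uniformly continuous. So the left side of (9) approaches the normalised sum in the proposition, uniformly in $N$. This proves the proposition. ∎

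## 6. Proofs of the main results

**Proof of Theorem 1.** Proposition 9 says that the measures

$$N^{-d}\sum_{(c,c')}\delta_{(n/N,\,f,\,f')}$$

converge vaguely on $(0,\infty)\times U\times U'$ to $(d\cdot V)^{-1}z^{d-1}\,dz\,d\lambda\,d\lambda'$.

No mass escapes from the region $z\le1$. Indeed, the pairs with $n\le\delta N$ have mass $O(\delta^d)$. The sets $U$ and $U'$ are open and have full measure. So (2), applied to $c$ and to $c'$, shows that the pairs with $f$ or $f'$ outside large compact subsets of $U$ or $U'$ have arbitrarily small mass.

The boundary of the convex set $B$ is null. Hence the number of full pairs with permutations $(\sigma,\sigma')$, with $n\le N$ and with $f\in B$ is asymptotic to

$$\frac{\mathrm{Leb}(B)\,\mathrm{Leb}(\Delta)}{d^2\,V}N^d=\frac{\mathrm{Leb}(B)}{\mathrm{Leb}(\Delta)}\cdot\frac{N^d}{(d!)^2\,V}.$$

Sum over $\sigma'\in\mathcal R'$. By Corollary 8, this counts the connections of $\sigma$ with $f(c)\in B$, up to a negligible set.

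For an $\varepsilon$-sharp connection, the conditions $f(c)\in B$ and $\bar P_c\cap B\ne\emptyset$ agree unless $f(c)$ is within $\varepsilon$ of $\partial B$. Using (2) and Corollary 6(1), and letting $\varepsilon\to0$, we obtain

$$\sum_{n\le N}\kappa_B(n)\sim\frac{\mathrm{Leb}(B)}{\mathrm{Leb}(\Delta)}\cdot\frac{\#\mathcal R}{(d!)^2\,V}\,N^d.$$

By Proposition 3,

$$p_{\sigma,B}(N+1)-p_{\sigma,B}(N)=d-1+\sum_{n<N}\kappa_B(n).$$

Summing over $N$ proves the theorem. ∎

**Proof of Corollary 2.** (1) For $d=3$ we have $g=1$ and $s=2$. The stratum of tori with two marked points is connected. So $\mathcal R$ consists of all three irreducible permutations in $S_3$.

The set of plane lattices of covolume at most $A$ has measure $\pi^2A^2/12$. The position of the second marked point contributes a factor $A$, and forgetting the labels divides by $2$. Thus

$$V=\frac12\int_0^1A\cdot\frac{\pi^2A}{6}\,dA=\frac{\pi^2}{36},\qquad C_\sigma=\frac{3\cdot36}{3!\,4!\,\pi^2}=\frac3{4\pi^2}.$$

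(2) The volume $V$ is a rational multiple of $\pi^{2g}$ by [EO, EOP], together with [AEZ] for hyperelliptic components. Adding regular marked points or forgetting labels changes it by a rational factor.

(3) Here $g=\lfloor d/2\rfloor$, and $\mathcal H$ is $\mathcal H^{\rm hyp}(2g-2)$ for even $d$ and $\mathcal H^{\rm hyp}(g-1,g-1)$ for odd $d$.

The Rauzy classes of a component correspond to the distinct orders of its marked points [Bo]. So $\mathcal R$ is a single Rauzy class, which has $2^{d-1}-1$ elements [Ra].

The hyperelliptic volumes are computed in [AEZ]. With unlabelled marked points they read

$$2d\cdot V=\frac{2s\,\pi^{2g}}{(d+1)!}\cdot\frac{(d-3)!!}{(d-2)!!}.$$

Substitute this in Theorem 1 and use $(d-1)!=(d-1)!!\,(d-2)!!$. ∎

For other permutations, $\#\mathcal R$ can be computed from Delecroix's formulas [De], and $V$ from [EO, EOP].
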